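\documentclass[english,a4paper]{amsart}

\usepackage{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\sO{{\mathcal O}}
\newcommand\sC{{\mathcal C}}
\newcommand\sM{{\mathcal M}}
\newcommand\sJ{{\mathcal J}}
\newcommand\sR{{\mathcal R}}
\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bP{{\mathbb P}}
\newcommand\bF{{\mathbb F}}
\newcommand\ord{\operatorname{ord}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\title[A Contact Threefold without K\"ahler Contact Model]{A Moishezon Contact Threefold\\ without K\"ahler Contact Model}
\author{Claude}
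\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a compact Moishezon contact threefold which is rational but has only finitely many bimeromorphic contact transformations. No bimeromorphic map carries its contact structure to that of a K\"ahler manifold or of a projectivised tangent bundle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{contact structure} on a complex manifold $X$ of dimension $2n+1$ is an exact sequence of vector bundles
\[
0 \to F \to T_X \overset{\theta}{\to} L \to 0
\]
in which $L$ has rank one and $\theta\wedge(d\theta)^n$ has no zeros. A bimeromorphic map between contact manifolds is a \emph{contact map} if it respects the distributions $F$ on a dense open set.

The classical compact examples are
\begin{itemize}
\item the adjoint varieties of simple Lie algebras, such as $\bP_3$;
\item the projectivised tangent bundles $\bP(T_Y)$ of compact complex manifolds $Y$.
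\end{itemize}
Among K\"ahler manifolds there are no others. For projective manifolds with $b_2\geq 2$ this is due to \cite{KPSW00} and \cite{De02}, and the non-projective case is due to Liu \cite{Liu26}. Proofs in the Fano case have recently been given in \cite{OAI26} and \cite{HLW26}, see also \cite{Fu26}.

Frantzen and Peternell \cite{FP11} began to extend the classification to \emph{class $\sC$}, the class of compact manifolds bimeromorphic to a K\"ahler manifold. They proved that a contact threefold in class $\sC$ is of the form $\bP(T_Y)$ unless it is rationally connected, and they left the rationally connected case open. Buczy\'nski and Peternell \cite{BP12} showed that $\bP_3$ is the only example with $b_2=1$.

All classical rationally connected contact threefolds are related by bimeromorphic contact maps. Indeed, each of them contains $\bC^3$ with its standard contact structure as a Zariski open set (cf.\ \cite{Br82} and the discussion of Bryant's question in \cite[\S 1]{Ye92}). A weak form of the expected classification would therefore say that every rationally connected contact threefold in class $\sC$ belongs to this one equivalence class. We show that even this fails.

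\begin{theorem*}
There exists a compact contact threefold $X$ with the following properties.
\begin{enumerate}
\item As a complex manifold, $X$ is bimeromorphic to $\bP_3$. In particular, $X$ is Moishezon, in class $\sC$, and rationally connected.
\item There are at most four bimeromorphic contact maps $X\dasharrow X$.
\item There is no bimeromorphic contact map from $X$ to a compact K\"ahler contact manifold, or to $\bP(T_Y)$ for any compact complex surface $Y$.
\end{enumerate}
\end{theorem*}

We start from the contact orbifold $\bP_3/A_5$ given by the sum of the two 2-dimensional irreducible representations of the binary icosahedral group. The proof has two independent parts.

The first part produces a smooth contact model of this orbifold (Theorem \ref{main1}). We remove three cycles of integral curves, which contain all the singularities, and glue in pieces of contact threefolds attached to non-convex lattice polygons. These auxiliary threefolds are built with the equations of hypertoric varieties \cite{BD00}, in the spirit of the non-projective quotients of Arbo and Proudfoot \cite{AP16}. Centrally symmetric fans play a similar role in Fujiki's description of twistor spaces with a torus action \cite{Fuj00}.

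The second part shows that every birational contact self-map of the orbifold is biregular (Theorem \ref{main2}). It is a contact version of the Noether--Fano method \cite{IM71}, \cite{Co00}. The quotient is a rational variety, so the usual Noether--Fano inequality is violated by many valuations. But only those valuations matter along which the contact structure stays non-degenerate, and these we can control. The technique of bounding the size of orbits by Nadel vanishing is taken from equivariant birational geometry, see \cite{CS16}.

We do not classify the rationally connected contact threefolds in class $\sC$. In particular, we do not know whether they fall into finitely many classes under bimeromorphic contact maps.

\section{Polygons and contact threefolds}\label{SectionPolygons}

Let $N$ be a lattice of rank two.

\begin{definition}
A \emph{polygon} is the closed curve $\Pi\subset N_\bR$ obtained by joining consecutive primitive generators of a smooth complete fan which is invariant under $-1$.
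\end{definition}

Thus every ray from the origin meets $\Pi$ once, and the endpoints of each edge form a basis of $N$. We do not assume convexity.

\begin{notation}
Let $\Pi$ have $2m$ edges. For each direction of an edge fix a primitive vector $u$. The edges parallel to $u$ lie on the two lines $\det(\,\cdot\,,u)=\pm1$, with the same number $n(u)$ of edges on each. On both lines we label them $(u,1),\dots,(u,n(u))$, proceeding in the direction of $u$. Let $I$ be the set of the $m$ labels. For $i=(u,h)$ put $u_i=u$ and $i'=(u,n(u)+1-h)$.

Removing the interiors of the two edges with label $i$ leaves two arcs. Let $t_i:\Pi\to[-1,1]$ be the continuous function which equals $\pm1$ on the arc meeting the ray $\pm\bR_{>0}u_i$ and is affine on the two edges.
\end{notation}

For $p\in\Pi$ at most one of the numbers $t_i(p)$ differs from $\pm1$, and
\begin{equation}\label{tprops}
t_{(u,1)}\geq\dots\geq t_{(u,n(u))},\qquad t_i(-p)=-t_{i'}(p),\qquad p=\tfrac12\sum_{i\in I} t_i(p)u_i .
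\end{equation}
For the last identity, note that both sides have the same increments along each edge and that both are odd in $p$.

In $\bC^{2m}$ with coordinates $(z_i,w_i)_{i\in I}$ consider
\[
W=\{(z,w)\mid \text{there is } \mu\in N_\bC^* \text{ with } z_iw_i=\langle\mu,u_i\rangle \text{ for all } i\}.
\]
The linear form $\mu$ is determined by the point. For an edge $\sigma$ with label $i$, define the open set $W_\sigma\subset W$ by the following $m-1$ conditions, one for each $k\neq i$:
\[
w_k\neq0 \ \text{ if } t_k|_\sigma=1,\qquad z_k\neq0\ \text{ if } t_k|_\sigma=-1 .
\]
Let $K$ be the kernel of $(\bC^*)^I\to N\otimes\bC^*$, $\kappa\mapsto\prod\kappa_i^{u_i}$. The transformations
\[
(z_i,w_i)\mapsto(s\kappa_iz_i,\ s\kappa_i^{-1}w_i),\qquad \kappa\in K,\ s\in\bC^*,
\]
form a group $H$ of dimension $m-1$ which preserves every $W_\sigma$.

\begin{proposition}\label{polygon}
The quotient $X_\Pi=\big(\bigcup_\sigma W_\sigma\big)/H$ is a smooth complete algebraic threefold, and $\theta=\sum_i(z_i\,dw_i-w_i\,dz_i)$ induces a contact structure on it.
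\end{proposition}

For instance, the square gives $\bP_3$ and the hexagon gives the flag threefold.

\begin{proof}
(1) \emph{Charts.} Let $\sigma$ have label $i$ and let $a$ be its endpoint with $t_i(a)=1$. Then $(a,u_i)$ is a basis of $N$, and $\sum_{k\neq i}t_ku_k=2a-u_i$ on $\sigma$.

The action on the $m-1$ coordinates which are required to be non-zero on $W_\sigma$ defines a homomorphism $H\to(\bC^*)^{m-1}$. If $(\kappa,s)$ acts trivially on these coordinates, then $\kappa_k=s^{t_k}$ for $k\neq i$, and the condition $\kappa\in K$ reads $(s^2)^a(\kappa_i/s)^{u_i}=1$. Hence $s^2=1$ and $\kappa_k=s$ for all $k$, so that $(\kappa,s)$ acts trivially on $\bC^{2m}$. Comparing dimensions we obtain
\begin{equation}\label{Hiso}
H\simeq(\bC^*)^{m-1}.
\end{equation}
Therefore $W_\sigma/H$ is the slice on which these $m-1$ coordinates equal $1$. This slice is $\bC^3$, with coordinates $z_i$, $w_i$ and $\langle\mu,a\rangle$. The charts glue to a smooth irreducible scheme $X_\Pi$, not yet known to be separated.

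(2) \emph{The contact form.} The group $H$ multiplies $\theta$ by $s^2$. Moreover $\theta$ vanishes on the $H$-orbits in $W$, because $\sum c_iz_iw_i=0$ whenever $\sum c_iu_i=0$. So $\ker\theta$ descends to $X_\Pi$. On the slice,
\[
\theta=z_i\,dw_i-w_i\,dz_i-d\langle\mu,2a-u_i\rangle=2z_i\,dw_i-2\,d\langle\mu,a\rangle ,
\]
which is a contact form.

(3) \emph{Separatedness and completeness.} By the valuative criterion, it suffices to show that every $\bC((\tau))$-point of the dense open set $\{\prod z_kw_k\neq0\}$ has exactly one limit in $X_\Pi$. Lift the point to $W$ and let $\alpha_k,\beta_k$ be the orders of $z_k,w_k$. The lift has a limit in $W_\sigma$ if and only if there is $p\in\sigma$ with
\begin{equation}\label{limit}
\alpha_k+\beta_k\geq0,\qquad \alpha_k-\beta_k=(\alpha_k+\beta_k)\,t_k(p)\qquad\text{for all }k .
\end{equation}
Since $\alpha_k+\beta_k=\ord\langle\mu,u_k\rangle$ and $N$ has rank two, there are a direction $u$ and numbers $c$ and $d\geq0$ such that $\alpha_k+\beta_k$ equals $c+d$ if $u_k=u$, and $c$ otherwise. Put $q=\frac12\sum(\alpha_k-\beta_k)u_k$.

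Two real vectors $(\alpha,\beta)$ of this shape, for the same $u$, differ by a real cocharacter of $H$ exactly when they have the same $d$ and $q$. If one of them is integral and the other satisfies \eqref{limit}, then the cocharacter is integral by \eqref{Hiso}. Also, two lifts with the same orders differ by an element of $H(\bC[[\tau]])$, so they give the same limit. Hence we must show that for given $u$, $d$ and $q$ exactly one real vector $(\alpha,\beta)$ satisfies \eqref{limit} for some $p\in\Pi$.

Put $\varphi=\frac12\sum_{u_k=u}t_k$. By \eqref{tprops} these vectors are given by the solutions of
\[
q=c\,p+d\,\varphi(p)\,u,\qquad c\geq0,\quad p\in\Pi .
\]
For $c=0$ the right hand side fills the segment $\Sigma$ with endpoints $\pm\frac12d\,n(u)\,u$. In this case $q$ determines the numbers $d\,t_k(p)$ with $u_k=u$, since the $t_k(p)$ are ordered and at most one of them differs from $\pm1$. So $q$ determines $(\alpha,\beta)$.

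For $c>0$, extend $\varphi$ to a function on $N_\bR\setminus\{0\}$ which is constant on rays. It remains to see that $x\mapsto x+d\,\varphi(x)u$ is a bijection from $N_\bR\setminus\{0\}$ to $N_\bR\setminus\Sigma$. On a line parallel to $u$ which misses the origin, $\varphi$ is continuous, bounded, and non-decreasing in the direction of $u$. So such a line is mapped bijectively to itself. On the rays $\pm\bR_{>0}u$ we have $\varphi=\pm n(u)/2$, so their union is mapped bijectively to $\bR u\setminus\Sigma$.
\end{proof}

We next compare $X_\Pi$ with a quotient of $\bP_3$. Give $\bP_3$ the coordinates $(z_1:w_1:z_2:w_2)$ and the contact form $\sum_{i=1}^2(z_i\,dw_i-w_i\,dz_i)$. Then
\[
Q=\{z_1w_1=z_2w_2=0\}
\]
is a cycle of four integral lines. It is preserved by the contact involution
\begin{equation}\label{iota}
\iota(z_1,w_1,z_2,w_2)=(w_1,-z_1,w_2,-z_2).
\end{equation}

\begin{proposition}\label{filling}
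Suppose that $n(u)$ is odd for exactly two directions $u_1,u_2$. Let $\Lambda$ be the finite group of all $(\kappa_1,\kappa_2)\in(\bC^*)^2$ with $\kappa_1^{u_1}\kappa_2^{u_2}=1$, acting by $(z_i,w_i)\mapsto(\kappa_iz_i,\kappa_i^{-1}w_i)$. Then $(\bP_3\setminus Q)/\Lambda$, with its contact structure, is isomorphic to a Zariski open subset of $X_\Pi$. The involution $\iota$ extends to $X_\Pi$ and has no fixed point outside this subset.
\end{proposition}

\begin{proof}
Exactly two labels satisfy $k=k'$. We call them $1$ and $2$, in accordance with their directions. Any other label $(u,h)$ is called \emph{lower} if $2h<n(u)+1$ and \emph{upper} if $2h>n(u)+1$. The map $k\mapsto k'$ exchanges lower and upper labels. Let
\[
W'=\{\mu\neq0,\ \ w_k\neq0\text{ for lower }k,\ \ z_k\neq0\text{ for upper }k\}\subset W .
\]
At a point of $W'$ we have $\langle\mu,u\rangle=0$ for at most one direction $u$. If there is none, the point lies in every $W_\sigma$. Otherwise it lies in $W_\sigma$ for the edges with label $(u,\lceil n(u)/2\rceil)$. So $W'/H$ is open in $X_\Pi$.

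The group $K$ surjects onto $(\bC^*)^{I\setminus\{1,2\}}$. Hence every orbit in $W'$ meets the slice on which
\[
(z_k,w_k)=(\langle\mu,u_k\rangle,1)\ \text{ for lower }k,\qquad (z_k,w_k)=(1,\langle\mu,u_k\rangle)\ \text{ for upper }k .
\]
The coordinates $z_1,w_1,z_2,w_2$ identify this slice with the complement in $\bC^4$ of the cone over $Q$. An element $(\kappa,s)$ maps a point of the slice into the slice exactly when $\kappa_k=s$ for lower $k$ and $\kappa_k=s^{-1}$ for upper $k$. The contributions of $k$ and $k'$ to $\prod\kappa_k^{u_k}$ then cancel, and $\kappa\in K$ means $(\kappa_1,\kappa_2)\in\Lambda$. Thus $W'/H=(\bP_3\setminus Q)/\Lambda$. The contributions of $k$ and $k'$ to $\theta$ also cancel on the slice, so the contact structures agree.

Extend $\iota$ to $\bC^{2m}$ by declaring the $k$-th pair of coordinates of $\iota(z,w)$ to be $(-w_{k'},z_{k'})$ for lower $k$, and $(w_{k'},-z_{k'})$ for all other $k$. This map preserves $W$ and the slice, normalises $H$, and sends $W_\sigma$ to $W_{-\sigma}$ by \eqref{tprops}. It therefore induces the required extension.

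Suppose that $(z,w)\in W_\sigma$ represents a fixed point. Then $z_k=0$ if and only if $w_{k'}=0$. If both vanished for an upper label $k$, then at the midpoint of $\sigma$ we would have $-1<t_k\leq t_{k'}<1$, which is impossible. If $\mu=0$, then $z_1=w_1=z_2=w_2=0$, which is also impossible in $W_\sigma$. Hence $(z,w)\in W'$.
\end{proof}

It remains to find polygons to which Proposition \ref{filling} applies.

\begin{lemma}\label{farey}
Let $u_1,u_2\in N$ be linearly independent primitive vectors with $u_1+u_2\in2N$. Then there is a polygon for which $n(u)$ is odd exactly for the directions $u_1$ and $u_2$.
\end{lemma}

\begin{proof}
We use the Farey tessellation. Its vertices are the primitive vectors up to sign, its triangles are the sets $\{a,b,a+b\}$ with $(a,b)$ a basis, and its dual graph is a trivalent tree. The vertices of the triangles in a finite subtree $T$ generate the rays of a smooth complete symmetric fan. If $a,b$ are consecutive generators, then $\{a,b,a-b\}$ is the triangle of $T$ with side $\{a,b\}$. So $n(u)$ is the number of outer sides of $T$ whose opposite vertex is $u$.

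We work in the $\bF_2$-vector space with the vertices $[u]$ as basis, and write $[\tau]$ for the sum of the vertices of a triangle $\tau$. Attaching a new triangle to $\tau$ changes $\sum n(u)[u]$ by $[\tau]$. By induction on the size of $T$,
\begin{equation}\label{parity}
\sum_u n(u)[u]=\sum_{\tau\in T}(1+\deg_T\tau)\,[\tau].
\end{equation}

Choose a path $\tau_1,\dots,\tau_s$ in the tree whose $s+2$ vertices include $u_1$ and $u_2$. The $[\tau_j]$ are linearly independent and lie in the kernel of the surjection $\bF_2^{s+2}\to N/2N$, so they span this kernel. Hence $[u_1]+[u_2]=\sum_{j\in J}[\tau_j]$ for some set $J$. Attach leaves to the path so that $\tau_j$ has degree $2$ for $j\in J$ and degree $3$ otherwise. By \eqref{parity} the resulting tree has the required property.
\end{proof}

\section{A smooth model of the icosahedral quotient}\label{SectionModel}

Let $\Gamma=\mathrm{SL}_2(\bF_5)$ be the binary icosahedral group and let $U,U'$ be its two non-isomorphic irreducible representations of dimension two. Both are faithful. Fix invariant symplectic forms on them, and let $P\simeq\bP_3$ be the space of lines in $U\oplus U'$. The group $G=\Gamma/\{\pm1\}\simeq A_5$ acts on $P$ and preserves the contact form $\theta\in H^0(P,\Omega^1_P(2))$ given by the sum of the symplectic forms.

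The only invariant proper linear subspaces of $P$ are the lines $\ell$ and $\ell'$ defined by $U$ and $U'$. Neither of them is an integral curve. By projecting to $\ell$ or $\ell'$ one sees that every non-trivial stabiliser in $G$ of a point of $P$ is cyclic of order $2$, $3$ or $5$. In particular,
\begin{equation}\label{twelve}
\text{every $G$-orbit in $P$ or in $\ell\times\ell'$ has at least 12 points.}
\end{equation}

Coordinates $(z_1:w_1:z_2:w_2)$ on $P$ will be called \emph{adapted} if $(z_1,w_1)$ are symplectic coordinates on one of $U,U'$ and $(z_2,w_2)$ are symplectic coordinates on the other.

Let $C\subset G$ be a non-trivial cyclic subgroup and $\tilde C\subset\Gamma$ its preimage. The normaliser $N_G(C)$ is dihedral and contains $C$ with index two. In adapted coordinates in which $\tilde C$ is diagonal, an element of $N_G(C)\setminus C$ is antidiagonal on $U$ and on $U'$. After rescaling the coordinates it is the map $\iota$ of \eqref{iota}. We then call the coordinates \emph{$C$-adapted}. This property is preserved by exchanging the two pairs of coordinates and by replacing $(z_i,w_i)$ with $(w_i,-z_i)$.

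The cycle $Q_C=\{z_1w_1=z_2w_2=0\}$ consists of the four lines joining a fixed point of $C$ on $\ell$ to a fixed point of $C$ on $\ell'$. It contains every fixed point of $C$ in $P$. Different subgroups $C$ have no common fixed point on $\ell$ or $\ell'$, and a point outside $\ell\cup\ell'$ lies on only one line meeting both. So the cycles $Q_C$ are pairwise disjoint, and $G$ acts freely on
\[
P^\circ=P\setminus\bigcup_CQ_C .
\]

\begin{theorem}\label{main1}
The contact manifold $P^\circ/G$ is a Zariski open subset of a compact contact threefold $X$ which is bimeromorphic to $P/G$. Moreover, $X$ is bimeromorphic to $\bP_3$.
\end{theorem}

\begin{proof}
Fix $C$ and $C$-adapted coordinates. The action on $z_1,z_2$ embeds $\tilde C$ in $(\bC^*)^2$. Let $N$ be the cocharacter lattice of $(\bC^*)^2/\tilde C$ and let $u_1,u_2\in N$ be the images of the standard cocharacters. They are primitive because $\tilde C$ acts faithfully on both $U$ and $U'$. We have $u_1+u_2\in2N$ because $(-1,-1)\in\tilde C$.

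Lemma \ref{farey} and Proposition \ref{filling}, with $\Lambda=\tilde C$, give a complete contact threefold
\[
X_C=(P\setminus Q_C)/C\ \sqcup\ B_C
\]
on which $\iota$ acts without fixed points in the compact set $B_C$.

Choose neighbourhoods $V_C$ of the cycles $Q_C$ with pairwise disjoint closures, such that $gV_C=V_{gCg^{-1}}$ for all $g\in G$. Then
\[
\hat V_C=(V_C\setminus Q_C)/C\ \sqcup\ B_C
\]
is open in $X_C$, since its complement is compact. As $V_C$ shrinks, these sets run through a neighbourhood basis of $B_C$. The involution $\iota$ acts freely on $\hat V_C$, so $\hat V_C/\iota$ is a contact manifold.

For one subgroup $C$ of each of the orders $2,3,5$, glue $\hat V_C/\iota$ to $P^\circ/G$ along the common open set $(V_C\setminus Q_C)/N_G(C)$. This closes the three ends of $P^\circ/G$ and yields a compact Hausdorff contact manifold $X$. The identity of $P^\circ/G$ extends to a bimeromorphic map $X\dasharrow P/G$, because near $B_C/\iota$ it is induced by the birational map $X_C\dasharrow P/C$.

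Finally, the blow-up of $P$ along $\ell\cup\ell'$ is a $\bP_1$-bundle over $\ell\times\ell'$ with a $G$-invariant section, and $G$ acts faithfully on the base. So $P/G$ is birational to $\bP_1\times(\ell\times\ell')/G$, which is rational by Castelnuovo's theorem.
\end{proof}

\section{Contact valuations and rigidity}\label{SectionRigidity}

For a divisorial valuation $v=\ord_E$ over a smooth variety we write $A(v)$ for its log discrepancy. For a linear system $\sM$ we write $v(\sM)$ for the value of $v$ on a general member.

\begin{definition}
A \emph{contact valuation} is a divisorial valuation $v=\ord_E$ of $\bC(P)$ such that
\begin{itemize}
\item the center of $v$ on $P$ has codimension at least two;
\item $E$ lies over a prime divisor $D$ in a smooth, not necessarily complete, birational model of $P/G$ on which the distribution induced by $\theta$ is a contact structure.
\end{itemize}
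We denote by $k=k(v)$ the order of vanishing along $E$ of the pull-back of $\theta$, and by $r=r(v)$ the ramification index of $E$ over $D$.
\end{definition}

The number $r$ is the order of the inertia group $C\subset G$ of $v$. This group is cyclic and fixes the center pointwise. So if $r>1$, the center lies in $Q_C$.

Rigidity will be deduced from the following inequality.

\begin{proposition}\label{NF}
Let $\sM$ be a linear system on $P$ without fixed components, spanned by $\Gamma$-invariant forms of degree $n>0$. Then every contact valuation $v$ satisfies
\begin{equation}\label{ineq}
v(\sM)\leq nk/2 .
\end{equation}
\end{proposition}

We keep this notation for the rest of the paper. In adapted coordinates we put
\[
x=z_2/z_1,\qquad y=w_2/z_1,\qquad z=w_1/z_1,
\]
so that $\theta=dz+x\,dy-y\,dx$ on the chart $z_1\neq0$. We say that the coordinates are \emph{adapted to $v$} if the center of $v$ lies in the line $w_1=w_2=0$ and meets this chart, and if in the case $r>1$ they are $C$-adapted for the inertia group $C$. Such coordinates exist if $r>1$, and also if the center is a point of $\ell\cup\ell'$.

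\begin{lemma}\label{local}
Let $v$ be a contact valuation.
\begin{enumerate}
\item We have $A(v)=2k+r$ and $k>0$. The center of $v$ is neither $\ell$ nor $\ell'$.
\item In coordinates adapted to $v$, the number $k-v(x)-v(y)$ is a non-negative multiple of $r$, and $v(z)\geq v(x)+v(y)$.
\item Suppose that $k=v(x)+v(y)$ in such coordinates. Put $\lambda=(v(y)-v(x))/k$ and $\xi=z+\lambda xy$. Then $v$ is a monomial valuation in the coordinates $x,y,\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a local equation of $E$ at a general point. Let $\theta_D$ be the pull-back of a rational form which defines the contact structure near the general point of $D$. Since a surface is never integral, the restriction of $\theta_D$ to $E$ is non-zero. In an affine chart meeting the center we can write
\[
\theta=h\,\theta_D=s^k\theta',
\]
where $h$ is a rational function with $v(h)=k$, and $\theta'$ is holomorphic with non-zero restriction to $E$.

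(1) The form $\theta\wedge d\theta=h^2\,\theta_D\wedge d\theta_D$ vanishes to order $2k+r-1$ along $E$. As $\theta\wedge d\theta$ is a volume form on the chart, $A(v)=2k+r$.

We have $k>0$ exactly when $\theta$ restricts to zero on $E$, that is, when the center is a point or an integral curve. If $k=0$, then $r=A(v)\geq2$, so the center lies in some $Q_C$. This is absurd, because the lines of $Q_C$ are integral. Hence $k>0$, and the center is neither $\ell$ nor $\ell'$.

(2) Say that a form $\omega$ has \emph{level at least $j$} if $s^{-j}\omega$ is logarithmic along $E$. For a function $f$, the form $df$ has level at least $v(f)$. If $v(f)>0$, the level is exactly $v(f)$, and $s^{-v(f)}df$ has non-zero residue.

The form $s^{-k}d\theta=k\frac{ds}s\wedge\theta'+d\theta'$ has non-zero residue, so $d\theta$ has level exactly $k$. Since $d\theta=2\,dx\wedge dy$, we get $k\geq v(x)+v(y)$. It follows that $dz=\theta-x\,dy+y\,dx$ has level at least $v(x)+v(y)$. As $v(z)>0$, this gives $v(z)\geq v(x)+v(y)$.

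The form $\theta/(xy)$ is invariant under the inertia group, which acts diagonally. Hence so is the function $h/(xy)$, and its value $k-v(x)-v(y)$ is divisible by $r$.

(3) With $a=v(x)$ and $a'=v(y)$ we have
\[
\theta=d\xi+\frac{2xy}{k}\Big(a\,\frac{dy}y-a'\,\frac{dx}x\Big).
\]
The form in brackets is logarithmic with residue zero. So $s^{-k}d\xi$ is logarithmic with residue zero. Since $v(\xi)>0$, this forces $v(\xi)>k$. The function $\xi/(xy)$ is invariant under the inertia group, so in fact $v(\xi)\geq k+r$. Therefore
\[
v(x)+v(y)+v(\xi)\geq2k+r=A(v).
\]
Thus $v$ is a log canonical place of the pair $(\bC^3,\{xy\xi=0\})$, and all such places are monomial.
\end{proof}

\begin{lemma}\label{monomial}
Suppose that $k=v(x)+v(y)$ in coordinates adapted to $v$. If $r>1$ or $v(x)=v(y)$, then \eqref{ineq} holds.
\end{lemma}

\begin{proof}
Let $a,a',\lambda,\xi$ be as above and let $f$ be the equation of a general member of $\sM$. For $\alpha,\beta\in\bC^*$ consider the curve
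\[
\gamma_{\alpha,\beta}(t)=(1,\ -\lambda\alpha\beta\,t^k,\ \alpha t^a,\ \beta t^{a'})
\]
in the coordinates $(z_1,w_1,z_2,w_2)$. These curves sweep out a dense subset of the surface $\xi=0$, which is not a fixed component of $\sM$. So for general $\alpha,\beta$ the polynomial $f(\gamma_{\alpha,\beta}(t))$ is non-zero. By Lemma \ref{local}(3), it is divisible by $t^{v(\sM)}$ for all $\alpha,\beta$.

If $a=a'$, then $\lambda=0$ and the polynomial has degree at most $na=nk/2$. This proves \eqref{ineq}.

If $a\neq a'$, then $\lambda\neq0$ and $r>1$, so $f$ is invariant under $\iota$. We have
\[
\iota\,\gamma_{\alpha,\beta}(t)=-\lambda\alpha\beta\,t^k\,\gamma_{\alpha',\beta'}(1/t),\qquad \alpha'=-\frac1{\lambda\alpha},\quad\beta'=\frac1{\lambda\beta}.
\]
Hence $f(\gamma_{\alpha,\beta}(t))$ has degree at most $nk-v(\sM)$, and $2v(\sM)\leq nk$.
\end{proof}

Two further cases are treated in Sections \ref{SectionOff} and \ref{SectionOn}. Granting them, we can conclude.

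\begin{proof}[Proof of Proposition \ref{NF}]
If $r>1$, choose coordinates adapted to $v$. By Lemmata \ref{local}(2) and \ref{monomial} we may assume that
\[
k-v(x)-v(y)\geq r .
\]
In particular $k\geq r$. This also holds if $r=1$. So if the center of $v$ is not contained in $\ell\cup\ell'$, the claim follows from Lemma \ref{off}.

Otherwise the center is a point of $\ell\cup\ell'$. In coordinates adapted to $v$ put $b=\min(v(x),v(y))$. If $r>1$, then $k-2b\geq r$ by our assumption. If $r=1$, then either $k-2b\geq r$, or $v(x)=v(y)=k/2$ and Lemma \ref{monomial} applies. The case $k-2b\geq r$ is Lemma \ref{on}.
\end{proof}

\begin{theorem}\label{main2}
Every birational self-map of $X_0=P/G$ which preserves the contact distribution is biregular. There are at most four such maps.
\end{theorem}

\begin{proof}
Let $\sR_j$ be the space of $\Gamma$-invariant forms of degree $j$. It is zero for odd $j$. Choose $n_0$ such that $\sR_{n_0}$ generates $\bigoplus_j\sR_{jn_0}$, and use it to embed $X_0$ in projective space. On $P^\circ/G$ the hyperplane bundle is $L^{n_0/2}$, where $L$ is the contact line bundle.

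Let $\phi$ be a map as in the statement and let $\psi:P\dasharrow X_0$ be its composite with the quotient map. The hyperplane sections pull back under $\psi$ to a linear system $\sM$ without fixed components, of some degree $n$. Its equations are semi-invariant, hence invariant, because $\Gamma$ is perfect. Substitution gives injections $\sR_{jn_0}\to\sR_{jn}$ for all $j$. Comparing the growth of the dimensions, we find $n\geq n_0$.

Let $g:\hat P\to X_0$ be the normalisation of $X_0$ in the field extension given by $\psi$, and let $p:\hat P\dasharrow P$ be the induced birational map. Choose an open set $X_1\subset P^\circ/G$, with complement of codimension at least two in $X_0$, such that $g^{-1}(X_1)$ is smooth and $p$ is regular on it. Since $\phi$ preserves the contact distribution, every prime divisor $E\subset g^{-1}(X_1)$ contracted by $p$ defines a contact valuation $v_E$. Comparing the two contact forms, and then the two linear systems, we obtain on $g^{-1}(X_1)$
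\[
p^*\sO(2)\simeq g^*L\otimes\sO\Big(\sum k(v_E)E\Big),\qquad
p^*\sO(n)\simeq g^*L^{n_0/2}\otimes\sO\Big(\sum v_E(\sM)E\Big).
\]
Therefore
\[
g^*L^{(n_0-n)/2}\simeq\sO\Big(\sum\big(\tfrac n2k(v_E)-v_E(\sM)\big)E\Big).
\]
The divisor on the right is effective by Proposition \ref{NF}. A general complete intersection curve in $X_0$ lies in $X_1$, and $L$ has positive degree on it. Restricting to its preimage gives $n\leq n_0$.

So $n=n_0$, and the injection $\sR_{n_0}\to\sR_n$ is bijective. Thus $\phi$ is induced by a linear automorphism of the ambient projective space, and it is biregular.

The locus where $G$ acts freely has complement of codimension two in $P$. Hence it is the universal cover of the smooth locus of $X_0$. It follows that $\phi$ lifts to an automorphism of this locus, which extends to a projective transformation normalising $G$ and preserving the contact structure.

A projective transformation centralising $G$ lifts to a linear map commuting with $\Gamma$, again because $\Gamma$ is perfect. It acts by scalars $c,c'$ on $U,U'$, and it preserves the contact structure only if $c'=\pm c$. Since $\mathrm{Out}(A_5)$ has order two, there are at most four possibilities for $\phi$.
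\end{proof}

This completes the proof of the theorem stated in the introduction, up to the two postponed lemmata:

\begin{corollary}
The threefold $X$ of Theorem \ref{main1} has at most four bimeromorphic contact self-maps. It admits no bimeromorphic contact map to a projectivised tangent bundle or to a compact K\"ahler contact manifold.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main2}. If $X$ is bimeromorphic to $\bP(T_Y)$, then $Y$ is a rational surface, and its infinitely many birational self-maps lift to distinct contact self-maps of $\bP(T_Y)$. The space $\bP_3$ also has infinitely many contact automorphisms. By \cite[Corollary 2.3]{FP11}, every compact K\"ahler contact threefold is $\bP_3$ or of the form $\bP(T_Y)$.
\end{proof}

\section{The case of a center outside the invariant lines}\label{SectionOff}

We shall use three standard results. Recall that the multiplier ideal $\sJ(c\sM)$ of a linear system or an effective divisor on a smooth variety consists of the functions $h$ with $w(h)>c\,w(\sM)-A(w)$ for all divisorial valuations $w$. All coefficients below are rational.

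\begin{fact}\label{facts}
\begin{enumerate}
\item \emph{(Nadel vanishing, \cite[\S 9.4]{La04}.)} Let $Y$ be smooth and projective, let $\sM\subset|M|$, and let $M'$ be a divisor such that $M'-K_Y-cM$ is ample. Then $H^1(Y,\sO(M')\otimes\sJ(c\sM))=0$.
\item \emph{(\cite[Theorem 3.1]{Co00}.)} Let $\sM$ be a linear system without fixed components on a smooth surface $S$. If $(S,c\sM)$ is not log canonical at a point, then two general members have intersection multiplicity greater than $4/c^2$ there.
\item \emph{(Inversion of adjunction, \cite{Ka07}.)} Let $S$ be a smooth divisor in a smooth variety $Y$ and let $D$ be an effective $\mathbb Q$-divisor not containing $S$. If $(S,D|_S)$ is log canonical, then $(Y,S+D)$ is log canonical near $S$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{off}
If $k\geq r$ and the center of $v$ is not contained in $\ell\cup\ell'$, then \eqref{ineq} holds.
\end{lemma}

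\begin{proof}
Suppose that $v(\sM)>nk/2$. Since $A(v)\leq3k$, the number $c=A(v)/v(\sM)$ is less than $6/n$. Let $Z\subset P$ be the subscheme defined by $\sJ(c\sM)$. It is $G$-invariant, it contains the center of $v$, and it has dimension at most one because it is supported in the base locus. By Fact \ref{facts}(1),
\begin{equation}\label{ten}
h^0(Z,\sO_Z(2))\leq h^0(P,\sO(2))=10 .
\end{equation}

The pair $(P,\frac6n\sM)$ is not log canonical along any curve in $Z$. Apply Fact \ref{facts}(2) on a general plane. Two general members of $\sM$ then meet with multiplicity greater than $n^2/9$ along each curve in $Z$. So these curves have total degree at most $8$.

By Lemma \ref{curves} below, the curves in $Z$ other than $\ell,\ell'$, if there are any, are five pairwise disjoint lines which miss $\ell\cup\ell'$. These lines would support five connected components of $Z$, each contributing at least $3$ to the left hand side of \eqref{ten}. So there are no such curves. The center of $v$ is therefore an isolated point of $Z$. Its orbit contributes at least $12$ by \eqref{twelve}, which again contradicts \eqref{ten}.
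\end{proof}

\begin{lemma}\label{curves}
Let $R\neq\ell,\ell'$ be the $G$-orbit of an irreducible curve in $P$, with $\deg R\leq8$. Then $R$ consists of five pairwise disjoint lines which miss $\ell\cup\ell'$.
\end{lemma}

\begin{proof}
If $R$ met $\ell$, a general plane through $\ell$ would meet $R$ in at least 12 points. So $R$ misses $\ell$, and likewise $\ell'$.

Let $g\in G$ have order five. A lift of $g$ to $\Gamma$ has four distinct eigenvalues on $U\oplus U'$, so all fixed points of $g$ lie on $\ell\cup\ell'$. Thus $g$ acts freely on $R$. Intersecting $R$ with a $g$-invariant plane through $\ell$ shows that $5$ divides $\deg R$. Hence $\deg R=5$.

Suppose that $R$ is irreducible. It spans $P$, so its geometric genus is at most two. Since $g$ acts freely on the normalisation, the genus is one. But the automorphism group of a curve of genus one is solvable and cannot contain $A_5$.

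So $R$ consists of five lines, which $G$ permutes doubly transitively. If two of them met, then any two would meet, and they would be coplanar or concurrent. This is impossible, because $G$ preserves no plane and no point.
\end{proof}

\section{The case of a center on an invariant line}\label{SectionOn}

Here $\sM$ may have very high multiplicity along the line, and multiplier ideals on $P$ no longer isolate the center. We blow up the line and use the estimate for $v(z)$ which the contact form provides.

\begin{lemma}\label{on}
Suppose that the center of $v$ is a point of $\ell\cup\ell'$. In coordinates adapted to $v$ put $b=\min(v(x),v(y))$. If $k-2b\geq r$, then \eqref{ineq} holds.
\end{lemma}

\begin{proof}
By symmetry we may assume that the center is a point $o\in\ell$. Then $o$ is the origin of the chart and $\ell=\{x=y=0\}$. Let $\tilde P$ be the blow-up of $P$ along $\ell$. Its exceptional divisor is $S=\ell\times\ell'$, and $v(S)=b$. The plane $z=0$ cuts out on $S$ the fiber $\Phi=\{o\}\times\ell'$, which has bidegree $(1,0)$.

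Let $D\in\sM$ be general, let $q$ be its multiplicity along $\ell$, and put $p=n-q$. The strict transform $\tilde D$ cuts out on $S$ a $G$-invariant divisor $\Delta$ of bidegree $(p,q)$. Put $\beta=\max(0,1-3p/n)$. By Lemma \ref{surface} below and Fact \ref{facts}(3), the pair
\[
\big(\tilde P,\ S+\tfrac6n\tilde D+\beta\{z=0\}\big)
\]
is log canonical near $S$. The log discrepancy of $v$ over $\tilde P$ is $2k+r-b$. Hence
\[
\tfrac6n\,\big(v(D)-qb\big)\leq2k+r-2b-\beta\,v(z).
\]
Now $v(z)\geq2b$ by Lemma \ref{local}(2), and $r\leq k-2b$ by assumption. So the right hand side is at most
\[
2(1-\beta)b+3(k-2b)\leq\tfrac{6p}n\,b+3(k-2b).
\]
It follows that $v(D)\leq(p+q)b+\frac n2(k-2b)=nk/2$.
\end{proof}

\begin{lemma}\label{surface}
Let $\Delta\neq0$ be an effective $G$-invariant divisor of bidegree $(p,q)$ on $S=\ell\times\ell'$, and let $\Phi$ be a fiber of bidegree $(1,0)$. Put $n=p+q$ and $\beta=\max(0,1-3p/n)$. Then $(S,\frac6n\Delta+\beta\Phi)$ is log canonical.
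\end{lemma}

\begin{proof}
Convex combinations of log canonical boundaries are log canonical, and $\beta$ is a convex function of $p/n$. So we may assume that $\Delta$ is reduced and that $G$ permutes its components transitively.

Since $\Gamma$ is perfect, the equation of $\Delta$ is an invariant in $S^pU^*\otimes S^qU'^*$. For $j\leq5$ the representations $S^jU$ and $S^jU'$ are irreducible and self-dual of dimension $j+1$. For $j=1,2$ they are not isomorphic to each other. Hence $n\geq6$.

For $0<c<1$ the ideal $\sJ(c\Delta)$ has finite colength. Fact \ref{facts}(1), applied to $\sO(\lfloor cp\rfloor-1,\lfloor cq\rfloor-1)$, gives
\begin{equation}\label{colength}
h^0\big(\sO_S/\sJ(c\Delta)\big)\leq\lfloor cp\rfloor\,\lfloor cq\rfloor .
\end{equation}
For $c<6/n$ the right hand side is less than $9$, so $\sJ(c\Delta)=\sO_S$ by \eqref{twelve}. Thus $(S,\frac6n\Delta)$ is log canonical. We may therefore assume $\beta>0$. Then $q>0$, so $\Phi$ is not a component of $\Delta$.

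(1) Suppose $p=0$. Then $\Delta+\Phi$ has normal crossings and all coefficients are at most one. So the pair is log canonical.

(2) Suppose $p=1$. Then $\Delta$ is the graph of an equivariant map $\ell'\to\ell$ of degree $n-1$. Its intersection multiplicity $e$ with $\Phi$ at a point is a ramification index of this map. The Riemann--Hurwitz formula and \eqref{twelve} give $12(e-1)\leq2n-4$, whence $e\leq n/3$. Two smooth branches with intersection multiplicity $e$ and coefficients at most one form a log canonical pair if the sum of the coefficients is at most $1+1/e$. Here the sum is $6/n+\beta=1+3/n\leq1+1/e$.

(3) Suppose $p\geq2$, and assume that the pair is not log canonical. Then there is a divisorial valuation $w$ with
\[
\tfrac6n\,w(\Delta)>A(w)-\beta\,w(\Phi).
\]
Its center is a point of $\Phi$. Choose local coordinates $(z,u)$ at this point with $\Phi=\{z=0\}$, so that $A(w)\geq w(z)+w(u)$. Put $\rho=n/(3p)>1$. Then $\rho\beta=\rho-1$, and multiplying by $\rho$ gives
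\[
\tfrac2p\,w(\Delta)-A(w)>(\rho-1)\big(A(w)-w(z)\big)\geq(\rho-1)\,w(u).
\]
Choose $c<2/p$ so close to $2/p$ that $c\,w(\Delta)-A(w)>(\rho-1)w(u)$. No non-zero polynomial in $u$ of degree at most $\rho-1$ then lies in $\sJ(c\Delta)$. So this ideal has colength at least $\lfloor\rho\rfloor$ at the center of $w$, and hence at every point of its orbit. As $c<1$ and $\lfloor cp\rfloor\leq1$, we deduce from \eqref{twelve} and \eqref{colength} that
\[
12\lfloor\rho\rfloor\leq cq<2n/p=6\rho .
\]
This is impossible for $\rho>1$.
\end{proof}

\end{document}
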